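# On the integral homology of q-CW complexes: a proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri, Notbohm, Sarkar and Song showed that a space assembled from even dimensional discs modulo finite groups has no $p$-torsion in its integral homology, and no odd mod $p$ homology, provided that $p$ divides none of the group orders. We give a short proof. A map to an Eilenberg–Mac Lane space is contracted one cell at a time, as for an ordinary CW complex, and the contraction is averaged over each group. Neither the transfer isomorphism nor the homology of orbifold lens spaces is needed.

## 1. Introduction

The rational cohomology of an orbifold behaves much like that of a manifold. Integral cohomology is harder to control, because the local groups can create torsion. They do not always do so. Kawasaki [Ka] found that the cohomology of a weighted projective space is free and lies in even degrees, and conditions for the same behavior among toric and torus orbifolds are studied in [BSS] and [KMZ].

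Many such spaces decompose into **q**-cells, that is, quotients of discs by finite linear groups. Poddar and Sarkar [PS] introduced these decompositions to compute rational homology. Bahri, Notbohm, Sarkar and Song then obtained the following integral criteria [BNSS, Theorems 1.1 and 1.2]. We write $\mathbb Z_m=\mathbb Z/m\mathbb Z$ and recall the terminology in Section 2.

**Theorem 1.1.** *Let $p$ be a prime. Suppose that a **q**-CW complex $X$ has only even dimensional **q**-cells, and has a building sequence whose groups $G_1,\dots,G_\ell$ all have order prime to $p$. Then $H_*(X;\mathbb Z)$ has no $p$-torsion and $H_{\rm odd}(X;\mathbb Z_p)=0$.*

**Theorem 1.2.** *If $X$ satisfies this hypothesis for every prime $p$, with a building sequence that may depend on $p$, then $H_*(X;\mathbb Z)$ is torsion free and $H_{\rm odd}(X;\mathbb Z)=0$.*

The proof in [BNSS], which is the only one we know of, starts from the transfer isomorphism $H^*(Y/G;\mathbf k)\cong H^*(Y;\mathbf k)^G$ of [Bor, III.2]. From it the authors derive the homology of the orbifold lens spaces $S^{n-1}/G$. They then follow integral and mod $p$ homology through the long exact sequence of each attachment, treating even and odd degrees separately. The rational computation in [PS, Section 4] also rests on the transfer.

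Our proof replaces these steps by one construction. A mod $p$ cohomology class of odd degree $j$ is represented by a map to $K(\mathbb Z_p,j)$, and a null-homotopy of this map extends over any even dimensional disc. Since $K(\mathbb Z_p,j)$ can be chosen to be a vector space over $\mathbb Z_p$, the extension can be averaged over the group. It then descends to the **q**-cell. No homology group of a quotient is computed, and none of the results quoted in the proof concerns group actions.

The ingredients are classical. Extension over cells is the basic step of obstruction theory [Hat, Lemma 4.7]. Summing over orbits in a commutative monoid or group model for homology is how Smith [Smi] and Aguilar and Prieto [AP] construct transfers; see also [Cra, Appendix A]. The link between odd mod $p$ cohomology and $p$-torsion is used for torus orbifolds in [KMZ, Section 5]. Our contribution is to apply the average directly to a null-homotopy, cell by cell.

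Section 2 collects definitions and standard facts, and Section 3 proves both theorems. In Section 4 the same construction bounds the torsion at the remaining primes. The paper ends with a short discussion of odd dimensional cells.

## 2. q-CW complexes

Let a finite group $G$ act linearly on the closed unit disc $D^n$, with boundary $S^{n-1}$. The action need not be effective or preserve orientation. *Attaching an $n$-dimensional **q**-cell* to a space $Y$ means forming $Y\cup_\phi D^n/G$ for a continuous map $\phi\colon S^{n-1}/G\to Y$. When $n=0$, this adds an isolated point. A **q**-CW complex is defined like a CW complex, with **q**-cells in place of cells.

**Definition 2.1** ([BNSS]). A *building sequence* for $X$ is a filtration
$$\varnothing=Y_0\subset Y_1\subset\dots\subset Y_\ell=X,\qquad Y_i=Y_{i-1}\cup_{\phi_i}D^{k_i}/G_i .$$
The dimensions $k_i$ may occur in any order.

In [BNSS] the center $0_i$ of each **q**-cell is also recorded, but we shall not need it. The next fact is [BNSS, Proposition 2.4], and we include a direct proof.

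**Proposition 2.2.** *A space with a building sequence has the homotopy type of a finite CW complex.*

*Proof.* For $n\geq1$, let $P$ be the convex hull of the $G$-orbits of $\pm e_1,\dots,\pm e_n$. Radial projection identifies $\partial P$ equivariantly with $S^{n-1}$, and $G$ permutes the simplices of the barycentric subdivision of $\partial P$. The vertices of such a simplex are barycenters of faces of distinct dimensions, so an element preserving the simplex fixes it pointwise. The images of the open simplices therefore form a finite CW structure on $S^{n-1}/G$.

Since $D^n/G$ is the cone on $S^{n-1}/G$, the space $Y_i$ is the mapping cone of $\phi_i$. By induction, there is a homotopy equivalence $h$ from $Y_{i-1}$ to a finite CW complex. Replacing $\phi_i$ by a cellular approximation of $h\phi_i$ preserves the homotopy type of the mapping cone [Hat, Propositions 0.18 and 4G.1] and makes it a finite CW complex. ∎

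We also use two standard facts about Eilenberg–Mac Lane spaces. Let $j\ge1$ and $m\geq2$.

**(A)** There is a CW complex $K$ of type $K(\mathbb Z_m,j)$ which is an abelian topological group with $mK=0$. One takes the geometric realization of the simplicial abelian group $K(\mathbb Z_m,j)$ [Mil, Sections 3–4]. Multiplication by $m$ vanishes because it is the realization of the zero map.

**(B)** There is a class $\alpha\in H^j(K;\mathbb Z_m)$ with the following property [Hat, Theorem 4.57]. If $X$ has the homotopy type of a CW complex, every element of $H^j(X;\mathbb Z_m)$ equals $f^*\alpha$ for some map $f\colon X\to K$.

## 3. Homology of q-CW complexes with even dimensional cells

*Proof of Theorem 1.1.* Fix an odd $j$, take $K=K(\mathbb Z_p,j)$ as in (A), and let $f\colon X\to K$ be any map. We construct a homotopy $F$ from $f$ to the zero map over $Y_1,\dots,Y_\ell$ in turn.

Suppose that $F$ is defined on $Y_{i-1}\times I$. Write $D=D^{k_i}$ and $G=G_i$, and let $\Phi$ be the composite $D\to D/G\to Y_i$. Define a map $u$ on the boundary of the ball $D\times I$ by
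$$u(x,0)=f(\Phi(x)),\qquad u(x,1)=0,\qquad u(x,t)=F(\Phi(x),t)\ \text{ for }x\in\partial D .$$
These formulas agree where they overlap, and $u$ is $G$-invariant because $\Phi$ is.

The domain of $u$ is a sphere of even dimension $k_i$, and $\pi_{k_i}(K)=0$ because $j$ is odd. Hence $u$ extends to a map $U\colon D\times I\to K$. Since $pK=0$ and $|G|$ is invertible modulo $p$, we may form the average
$$\overline U(x,t)=\frac1{|G|}\sum_{g\in G}U(gx,t).\tag{3.1}$$
This map is $G$-invariant, and it still equals $u$ on the boundary. It therefore descends to $D/G\times I$ and extends $F$ to a homotopy from $f$ to $0$ on $Y_i$. The extension is continuous because $(Y_{i-1}\sqcup D)\times I\to Y_i\times I$ is a quotient map, $I$ being compact.

Thus every map $X\to K$ is null-homotopic. By Proposition 2.2 and (B),
$$H^j(X;\mathbb Z_p)=0\quad\text{for all odd }j.\tag{3.2}$$
This vector space is the dual of $H_j(X;\mathbb Z_p)$, so $H_{\rm odd}(X;\mathbb Z_p)=0$.

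Finally, $H_r(X;\mathbb Z)$ is finitely generated by Proposition 2.2. If it had $p$-torsion, it would have a summand $\mathbb Z_{p^a}$ with $a\ge1$. By the universal coefficient theorem, both $H^r(X;\mathbb Z_p)$ and $H^{r+1}(X;\mathbb Z_p)$ would then be nonzero, contrary to (3.2). ∎

*Proof of Theorem 1.2.* Applying Theorem 1.1 to every prime shows that the finitely generated groups $H_j(X;\mathbb Z)$ are free. For odd $j$, the group $H_j(X;\mathbb Z)\otimes\mathbb Z_2$ embeds in $H_j(X;\mathbb Z_2)=0$, so the rank is zero. ∎

## 4. An application and examples

When $|G|$ is not invertible, the sum in (3.1) still makes sense. This gives information at every prime.

**Theorem 4.1.** *If $X$ has a building sequence with all $k_i$ even, then $N=|G_1|\cdots|G_\ell|$ annihilates the torsion subgroup of $H_*(X;\mathbb Z)$.*

*Proof.* Let $\mathbb Z_m$, with $m\geq 2$, be a summand of $H_r(X;\mathbb Z)$. We must show that $m$ divides $N$. Let $j$ be the odd one of $r$ and $r+1$. By the universal coefficient theorem and (B), there is a class $f^*\alpha\in H^j(X;\mathbb Z_m)$ of order $m$, where $f\colon X\to K=K(\mathbb Z_m,j)$.

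Put $N_i=|G_1|\cdots|G_i|$, and suppose that $F$ is a homotopy from $N_{i-1}f$ to $0$ on $Y_{i-1}$. Construct $U$ from $N_{i-1}f$ and $F$ as in Section 3. The sum $\sum_{g\in G_i} U(gx,t)$ extends $|G_i|F$ to a homotopy from $N_if$ to $0$ on $Y_i$. By induction, $Nf$ is null-homotopic.

Multiplication by $N$ on $K$ induces multiplication by $N$ on $\pi_j(K)$, and hence on $H^j(K;\mathbb Z_m)=\operatorname{Hom}(\pi_j(K),\mathbb Z_m)$. So $N f^*\alpha=(Nf)^*\alpha=0$, and $m$ divides $N$. ∎

**Example 4.2.** Let $\mathbb Z_m$ act on $D^4\subset\mathbb C^2$ by scalars, and attach $D^4/\mathbb Z_m$ to a point. The result $X$ is the suspension of a lens space, with $H_2(X;\mathbb Z)\cong\mathbb Z_m$ and $N=m$. The bound of Theorem 4.1 is attained, and the condition on $p$ in Theorem 1.1 cannot be dropped.

**Example 4.3.** By [BNSS, Proposition 4.4], a retraction sequence $\{(B_i,E_i,b_i)\}$ of a simple polytope $Q$ gives a building sequence for the toric orbifold $X(Q,\lambda)$. Its cells are even dimensional, and the orders of its groups are the determinants $g_{E_i}(b_i)$ defined there. The product of these determinants therefore annihilates all torsion in $H_*(X(Q,\lambda);\mathbb Z)$.

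## 5. An extension to cells of any dimension

The argument of Section 3 treats one degree at a time, so it also applies when some cells have odd dimension.

**Proposition 5.1.** *Let $X$ have a building sequence whose groups all have order prime to $p$. If $j\geq1$ differs from every $k_i$, then $H^j(X;\mathbb Z_p)=0$, and neither $H_{j-1}(X;\mathbb Z)$ nor $H_j(X;\mathbb Z)$ has $p$-torsion.*

*Proof.* Parity entered the proof of (3.2) only through the vanishing of $\pi_{k_i}(K(\mathbb Z_p,j))$, which holds whenever $k_i\ne j$. The statement about torsion follows from the universal coefficient theorem as before. ∎

A different criterion, in terms of the degrees of the attaching maps, is given in [BNSS, Theorem 5.1]. We do not revisit it here.
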